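\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\mathrm{Tr}}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{Geometry based on Tsallis' entropy for interacting systems:
thermodynamic limit and critical regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the fluctuation formula for the Tsallis $q$-metric to non-commuting
operators, and determine its curvature for large interacting systems in any
region free of Yang--Lee zeros. For quantum lattice systems of $N$ sites the
result holds uniformly up to $1-q$ of order $1/\ln N$, and this order is
optimal. For classical particle systems it holds for all $0<q<1$. The
curvature is an explicit function of $(1-q)N$ and of the Gibbs free energy.
For a magnet with the usual critical power laws, $q<1$ weakens the curvature
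singularity, changing its exponent from $2-\alpha$ to $2-2\alpha$ when the
specific heat diverges. For $q>1$ the curvature can diverge in a model with no
phase transition.
\end{abstract}

\maketitle
\end{frontmatter}

\section{Introduction}

Riemannian metrics on the space of equilibrium states go back to Weinhold
\cite{wei} and Ruppeiner \cite{rup}. Janyszek and Mruga{\l}a \cite{jm} derived
such a metric from the relative entropy of quantum Gibbs states. For a system
of $N$ constituents the scalar curvature is of order $1/N$, and its
coefficient typically diverges at a critical point, with exponent $2-\alpha$
when the specific heat exponent is $\alpha\ge0$ \cite{rup,jjk}. Portesi,
Plastino and Pennini \cite{ppp} carried the construction over to Tsallis'
statistics \cite{tsa}. For commuting operators they expressed the response
matrix and the metric through generalized covariances. They closed with the
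expectation that an index $q\ne1$ might bring out critical regions more
clearly. In a sequel \cite{ppp2} they wrote the metric as a rank-one
modification of the response matrix, gave a coordinate expression for the
curvature, and showed that the ideal gas is flat. Interacting systems were
left open. Naudts' theory of escort operators \cite{nau} also assumes
commutativity. For probability distributions, the dual structure of the
$q$-exponential family has since been worked out by Amari and Ohara \cite{ao}
and by Wong and Zhang \cite{wong,wz}. Many-body curvatures have been studied
perturbatively for ideal gases \cite{man}, and numerically for the
Blume--Capel chain with a different metric, built from the $q$-entropy of
Gibbs states \cite{bbp}. We know of no determination of the $q$-geometry of a
general interacting system.

The purpose of this work is to supply one and to use it to test the
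expectation of Ref.~\cite{ppp}. We first remove the commutativity assumption
from the results of that paper. We then prove our main result,
Theorem~\ref{main}, which expresses the nonextensive thermodynamic potential,
with four derivatives and uniformly in $q$, through the Gibbs partition
function. The curvature and its critical behavior follow from it.

\section{OLM density operator}

Let $\hat F_1,\ldots,\hat F_r$ be arbitrary Hermitian operators on a
finite-dimensional space. For $q>0$, $q\neq 1$, put
\[
\eps=1-q,\qquad n=1/\eps,\qquad e_q(y)=[1+\eps y]_+^{\,n},\qquad
f=e_q'=e_q^{\,q}.
\]
The case $q=1$ is understood as a limit. In the optimized Lagrange multipliers
(OLM) formalism \cite{olm} the state is
\be
\hat\rho=\frac{e_q(\hat Y)}{\bar Z_q},\qquad
\hat Y=-\sum_i\lambda_i\,\delta\hat F_i,\qquad
\tr f(\hat Y)\,\delta\hat F_i=0,
\label{olm}
\ee
where $\delta\hat F_i=\hat F_i-m_i$ and $\bar Z_q=\tr e_q(\hat Y)$. The last
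condition says that
$m_i=\langle\hat F_i\rangle_q=\tr\hat\rho^q\hat F_i/\tr\hat\rho^q$. We write
$\hat X=1+\eps\hat Y$, and denote the eigenvalues of $\hat X$ and $\hat Y$ by
$x_\mu$ and $y_\mu$. For $q>1$ one requires $\hat X>0$. For $q<1$ the cut-off
is called active when some $x_\mu$ is negative.

Since $e_q(y)=(1+\eps y)f(y)$, Eq.~(\ref{olm}) gives $\tr f(\hat Y)=\bar Z_q$,
that is, $\tr\hat\rho^q=\bar Z_q^{\,\eps}$. Hence $S=\ln\bar Z_q$ is the
R\'enyi entropy.

Any solution of (\ref{olm}) is the unique state of maximal $q$-entropy with
its values of $m$. Indeed, a state $\hat\sigma$ with the same $q$-means has
$\tr\hat\sigma^q=\tr\hat\sigma^q\hat X$. Expand this trace in the two
eigenbases and use H\"older's inequality, with the squared overlaps as
weights. The trace is at most $\bar Z_q^{\,\eps}$ for $q<1$ and at least
$\bar Z_q^{\,\eps}$ for $q>1$, with equality only for $\hat\sigma=\hat\rho$.

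\section{Generalized covariances}

Suppose that $\hat X$ is invertible. (In this section the assumption can be
dropped if $q>1/2$, since $f$ is then $C^1$.) In an eigenbasis of $\hat Y$
define
\be
\mathcal B(\hat A,\hat A')=\frac1{\bar Z_q}\sum_{\mu,\nu}
\frac{f(y_\mu)-f(y_\nu)}{y_\mu-y_\nu}\,A_{\mu\nu}A'_{\nu\mu},\qquad
\Gamma_{ij}=\mathcal B(\delta\hat F_i,\delta\hat F_j),
\label{cov}
\ee
where the quotient means $f'(y_\mu)$ if $y_\mu=y_\nu$. The matrix $\Gamma$ is
positive semidefinite because $f$ is nondecreasing. At $q=1$ it is the
Kubo--Mori covariance. For commuting operators it equals
$q\bar Z_q^{\,q-1}\langle\hat\rho^{\,q-1}\delta\hat F_i\,\delta\hat F_j\rangle_q$,
which is the covariance of Ref.~\cite{ppp} up to the prefactor.

From $(1+\eps y)f'(y)=qf(y)$ we get
$\mathcal B(\hat A,\hat X)=q\langle\hat A\rangle_q$. Taking
$\hat A=\delta\hat F_i$ gives
\be
\mathcal B(\delta\hat F_i,1)=\eps\,(\Gamma\lambda)_i .
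\label{first}
\ee
Thus the generalized first moments of Ref.~\cite{ppp} are determined by the
second ones.

\begin{thm}\label{resp}
Near an OLM state with invertible $\Gamma$ the $m_i$ are coordinates, and
\be
dS=\lambda\cdot dm,\qquad
-\frac{\partial\lambda_i}{\partial m_j}=(\Gamma^{-1})_{ij}-\eps\lambda_i\lambda_j .
\label{dS}
\ee
If $\eps\,\lambda\cdot\Gamma\lambda\ne1$ the $\lambda_i$ are coordinates too.
With $\psi=S-\lambda\cdot m$ one then has $\partial_i\psi=-m_i$ and
\be
h_{ij}\equiv\partial_i\partial_j\psi=-\frac{\partial m_i}{\partial\lambda_j}
=\Gamma_{ij}+\frac{\eps\,(\Gamma\lambda)_i(\Gamma\lambda)_j}
{1-\eps\,\lambda\cdot\Gamma\lambda}.
\label{h}
\ee
\end{thm}

\begin{pf}
The derivative of the matrix function $f(\hat Y)$ multiplies $dY_{\mu\nu}$ by
the quotient in (\ref{cov}) \cite{bha}. Also
$d\hat Y=-d\lambda\cdot\delta\hat F+\lambda\cdot dm$. The Jacobian of the
constraints (\ref{olm}) with respect to $\lambda$ is therefore
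$-\bar Z_q\Gamma$, and the implicit function theorem applies. Differentiating
the constraints and using (\ref{first}),
\be
dm=-\Gamma\,d\lambda+\eps\,\Gamma\lambda\,(\lambda\cdot dm).
\label{dm}
\ee
Moreover $d\bar Z_q=\tr f(\hat Y)\,d\hat Y=\bar Z_q\,\lambda\cdot dm$. This
proves (\ref{dS}). Inverting the rank-one perturbation of $\Gamma^{-1}$ gives
(\ref{h}). \qed
\end{pf}

\section{The fundamental tensor}

As in Ref.~\cite{ppp}, distances are measured by the symmetrized form of the
divergence
$K_q(\hat\rho\|\hat\rho')=(1-\tr\hat\rho^q\hat\rho'^{\,\eps})/\eps$
\cite{abe}. On faithful states this gives the Wigner--Yanase--Dyson metric
\cite{has}.

\begin{thm}\label{metric}
Let $\hat X$ and $\Gamma$ be invertible. For neighboring OLM states,
$K_q(\hat\rho\|\hat\rho')+K_q(\hat\rho'\|\hat\rho)=g-Q+o(|dm|^2)$, where
\begin{align}
g&=\sum_{i,j}(\Gamma^{-1})_{ij}\,dm_i\,dm_j=-d\lambda\cdot dm+\eps\,dS^2,
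\label{g}\\
Q&=\frac{2\eps}{\bar Z_q}\sum_{x_\nu<0<x_\mu}
\frac{f(y_\mu)\,|x_\nu|\,|V_{\mu\nu}|^2}{(x_\mu-x_\nu)^2},\qquad
\hat V=d\lambda\cdot\hat F .
\label{Q}
\end{align}
In particular $Q=0$ if the operators commute or the cut-off is inactive.
\end{thm}

\begin{pf}
We have $\hat\rho'^{\,\eps}=e^{-\eps S'}(\hat X'+\hat X'_-)$, where
$x_-=\max\{-x,0\}$. With $\Delta=m-m'$,
\be
\eps K_q(\hat\rho\|\hat\rho')=1-e^{\eps(S-S')}(1-\eps\lambda'\cdot\Delta)
-e^{-\eps S'}\,\tr\hat\rho^q\hat X'_- .
\label{K}
\ee
By (\ref{dS}),
$S-S'=\lambda'\cdot\Delta-\frac12\Delta\cdot\Gamma^{-1}\Delta
+\frac12\eps(\lambda'\cdot\Delta)^2+o(|\Delta|^2)$. The first two terms on the
right of (\ref{K}) thus add up to
$\frac12\eps\,\Delta\cdot\Gamma^{-1}\Delta+o(|\Delta|^2)$. For $x_\mu>0$,
second-order perturbation theory gives
\[
(X'_-)_{\mu\mu}=\sum_{x_\nu<0}
\frac{|x_\nu|\,\eps^2|V_{\mu\nu}|^2}{(x_\mu-x_\nu)^2}+O(|\Delta|^3),
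\]
so the last term of (\ref{K}) is $-\frac12\eps Q+o(|\Delta|^2)$. Exchanging
the two states gives the same quadratic form. \qed
\end{pf}

In the coordinates $m_i$, then, $g$ is exactly the inverse of the generalized
covariance matrix. For commuting operators the last expression in (\ref{g}) is
Eq.~(19) of Ref.~\cite{ppp2}; see also \cite{wz}. The term $Q$ has a kink when
an eigenvalue crosses the cut-off, so it is unsuitable for defining curvature.
We take $g$ as the fundamental tensor, and show in Section~\ref{sec:lim} that
$Q$ is negligible for large systems with local interactions.

Suppose now that $h>0$ and $\lambda\neq0$. The heat capacity is
$C=\lambda\cdot h\lambda=|dS|_h^2$, and we set
\[
w=\frac1{1+\eps C},\qquad T_{ijl}=\partial_i\partial_j\partial_l\psi,\qquad
A_{ij}=h_{ij}+\tfrac12\sum_l\lambda_lT_{ijl}.
\]
The Christoffel symbols of $h$, with lowered indices, are $T_{ijl}/2$, and
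$\partial_iS=-(h\lambda)_i$. Hence the covariant Hessian of $S$ is $-A$.

Pass to an $h$-orthonormal frame whose first vector is parallel to $\lambda$.
In this frame $g=\mathrm{diag}(1/w,1,\ldots,1)$. Define
\be
k_{ij}=\tfrac14\sum_l\big(T_{ijl}^2-T_{iil}T_{jjl}\big),\qquad
D_{ij}=A_{ii}A_{jj}-A_{ij}^2 .
\label{kD}
\ee
The $k_{ij}$ are the sectional curvatures of the Hessian metric $h$ \cite{jm},
counted positive for a sphere. By (\ref{g}), $g$ is the metric induced on the
graph $s=S(\lambda)$ by the product metric $h+\eps\,ds^2$. The normal
component of $\partial_s$ has squared length $\eps-\eps^2|dS|_g^2=\eps w$.
Gauss' equation therefore adds $\eps wD_{ij}=(1-w)D_{ij}/C$ to $k_{ij}$.
Contracting with $g^{-1}$ gives the scalar curvature
\be
R^{(q)}=2w\sum_{j>1}J_{1j}+2\sum_{1<i<j}J_{ij},\qquad
J_{ij}=k_{ij}+(1-w)\frac{D_{ij}}{C}.
\label{R}
\ee
For the isobaric ideal gas $\psi$ is, up to a constant, a linear combination
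of $\ln\lambda_1$ and $\ln\lambda_2$. Then $k_{12}=0$ and $A=0$, and we
recover the flatness found in Ref.~\cite{ppp2}.

\section{The thermodynamic limit}
\label{sec:lim}

Equation (\ref{R}) involves the self-consistent potential $\psi$, which
remains to be found. We consider two classes of systems.

\begin{itemize}
\item[(L)] Quantum or classical lattice systems. The space is
finite-dimensional and $\|\hat F_i\|=O(N)$.
\item[(P)] Classical particle systems, with $q\le1$. The trace is a
phase-space integral with $dN$ momenta, $d\ge1$. These enter only through the
usual quadratic kinetic energy in $F_1$, and $\lambda_1>0$.
\end{itemize}

The preceding sections apply to class (P) with $Q=0$. Integration over the
momenta raises every power of $X_+$ by $dN/2$, so the traces are finite and
differentiable. The last term of (\ref{K}) is $o(|\Delta|^2)$ by dominated
convergence, since $x^{n-1}|x'|\le\frac14(x-x')^2x^{n-2}$ for $x'<0<x$.

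Let $\Xi(\lambda)=\tr e^{-\lambda\cdot\hat F}$, and let $U\subset\mathbb R^r$
be a ball with $0\notin\bar U$. We assume the Yang--Lee condition for a
one-phase region.

\begin{itemize}
\item[(A)] On a fixed complex neighborhood of $\bar U$, $\Xi$ is holomorphic
and has no zeros, and $N^{-1}\ln\Xi$ converges uniformly to a function $p$.
The Hessian of $p$ is positive definite on $\bar U$.
\end{itemize}

The analytic part of (A) holds, for instance, for translation-invariant
finite-range quantum spin systems at high temperature \cite{nr,fu}. We use the
Gibbs quantities
\begin{gather*}
a_0=-\sum_i\lambda_i\partial_i\ln\Xi,\qquad
C_G=\sum_{i,j}\lambda_i\lambda_j\partial_i\partial_j\ln\Xi,\\
\mathcal D_\lambda(z)=\ln\Xi(z\lambda)-\ln\Xi(\lambda)+(z-1)a_0 .
\end{gather*}
The last one is the relative entropy of the Gibbs states at $\lambda$ and
$z\lambda$. Below, $B$ and $b$ denote positive constants independent of $N$
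and $q$, which may change from line to line.

\begin{thm}\label{main}
Assume {\rm(A)} and fix $0<\theta<1$. There is $\eps_0>0$ with the following
property. Let $N$ be large, and consider any of the cases
\begin{itemize}
\item[(i)] class {\rm(L)} and $0\le1-q\le\eps_0/\ln N$;
\item[(ii)] class {\rm(P)} and $0<q\le1$;
\item[(iii)] class {\rm(L)}, $q>1$, and
$(q-1)\mathcal D_\lambda(z)\le\theta\,(z-1-\ln z)$ for all $z>0$ and
$\lambda\in\bar U$.
\end{itemize}
Then there is a branch of OLM states over $U$ for which
\be
\psi=\ln\Xi-\tfrac12\ln\big[1+(1-q)C_G\big]+\mathrm{const}+O(N^{-1/2})
\label{psi}
\ee
in $C^4(U)$, uniformly in $q$. The constant does not depend on $\lambda$.
\end{thm}

Since $\mathcal D_\lambda''(z)=C_G(z\lambda)/z^2$, condition (iii) holds
whenever $(q-1)C_G(z\lambda)\le\theta$ for all $z>0$. It also holds for every
system satisfying (L) and (A) once $(q-1)N$ is small enough, because
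$\mathcal D_\lambda\le BN\min\{(z-1)^2,|z-1|\}$. The combination $1+\eps C_G$
is familiar from the reading of $1/\eps$ as the heat capacity of a finite bath
\cite{pp,alm}. The integral transforms used below are those of Hilhorst and
Prato \cite{pra}.

\begin{pf}
The case $q=1$ is trivial, so let $q\ne1$.

{\it Step 1: reduction to one equation.} Put
$Z(\lambda,a)=\tr e_q(a-\lambda\cdot\hat F)$ and
$\hat Y=a-\lambda\cdot\hat F$. We have $\partial_aZ=\tr f(\hat Y)$ and
$Z=\tr f(\hat Y)(1+\eps\hat Y)$. So $\ln Z-a$ is stationary in $a$ exactly
when $\tr f(\hat Y)\hat Y=0$, that is, when
$a=\lambda\cdot\langle\hat F\rangle_q$. A stationary point is thus a solution
of (\ref{olm}), and the stationary value is $\psi$.

{\it Step 2: integral representation.} For $q<1$ and $\mathrm{Re}\,z>0$,
\be
L(z)\equiv\int e_q(y)e^{-zy}dy=n!\,n^{-n}e^{nz}z^{-n-1},
\label{L}
\ee
where $n!$ is defined by Euler's integral. Fourier inversion gives
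$e_q(y)=\frac1{2\pi}\int L(z)e^{zy}dt$ along $z=1+it$. For $q>1$, Euler's
integral shows that $e_q(y)$ is a constant multiple of
$\int e^{nz}z^{-n-1}e^{zy}dt$ along $z=1+t$, $t>-1$. This last integral
converges exactly when $1+\eps y>0$.

Set $M=|n|+N$ and $a=a_0(\lambda)+\sqrt M\,v$. In both cases
\be
\frac{e^{-a}Z}{\Xi}=\frac{\gamma_n}{\sqrt M}\,I,\qquad
I(\lambda,v)=\sqrt M\int e^{G(z)+(z-1)\sqrt M\,v}\,\frac{dt}{z},
\label{I}
\ee
where $\gamma_n$ depends only on $n$ and
$G(z)=n(z-1-\ln z)+\mathcal D_\lambda(z)$. Far from $z=1$, $e^G$ is written
through $\Xi(z\lambda)$ itself, so no logarithm of $\Xi$ is needed there.

{\it Step 3: the central part.} Let $u=|n|(1+\eps C_G)/M$. By (A),
$bN\le C_G\le BN$ on $\bar U$. In case (iii), letting $z\to1$ gives
$C_G\le\theta|n|$. Hence $b\le u\le B$ on $\bar U$ in all cases.

For $z$ near $1$ and $\lambda$ in a complex neighborhood of $\bar U$, the
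functions $G/M$ and $u$ are holomorphic and uniformly bounded. Shrinking the
neighborhood, we may assume $\mathrm{Re}\,u\ge b$. On either path,
\[
G=-\tfrac12Mut^2+O(M|t|^3).
\]
Fix $\delta>0$ so small that $\mathrm{Re}\,G\le-bMt^2$ for $|t|\le\delta$, and
put $s=\sqrt M\,t$. For complex $|v|\le2$, replacing $e^G/z$ by $e^{-us^2/2}$
changes the integrand by at most $BM^{-1/2}(|s|+|s|^3)e^{-bs^2+2|s|}$. The
part $|t|\le\delta$ of $I$ therefore equals
\be
\sqrt{2\pi/u}\;e^{\mp v^2/2u}+O(M^{-1/2}),
\label{gauss}
\ee
with the upper sign for $q<1$. By Cauchy's estimates the same error bound
holds in $C^4(U\times[-1,1])$.

{\it Step 4: the tails.} Now $\lambda$ and $v$ are real. In class (L),
Duhamel's formula and H\"older's inequality for traces bound each
$\lambda$-derivative of order $j$ of $\Xi(z\lambda)$ by
$(BN|z|)^j\,\Xi(\lambda\,\mathrm{Re}\,z)$. Derivatives of $a$ of order at
least one are $O(M)$, and those of $\ln\Xi(\lambda)$ are $O(N)$. So each
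differentiation of the integrand costs at most a factor $BM(1+|z|)$.

In case (i), the $C^4$ norm of the part $|t|>\delta$ is accordingly at most
\be
BM^{9/2}\int_{|t|>\delta}(1+t^2)^{(3-n)/2}dt\le BM^{9/2}(1+\delta^2)^{-n/2}.
\label{tail}
\ee
Choose $\eps_0=\frac1{20}\ln(1+\delta^2)$. Then
$N^5(1+\delta^2)^{-n/4}\le1$, while $n^5(1+\delta^2)^{-n/4}$ is bounded. Since
$M\le2nN$, the bound (\ref{tail}) is $O(M^{-1/2})$.

In case (ii),
$\Xi(z\lambda)/\Xi(\lambda)=z^{-dN/2}\,\Xi_0(z\lambda)/\Xi_0(\lambda)$, where
$\Xi_0$ is the configurational integral. By (A), the absolute moments of order
$j$ of the configurational observables are $O(N^j)$, so the same derivative
bounds hold for $\Xi_0$. Thus (\ref{tail}) holds with $n$ replaced by
$n+dN/2\ge M/2$, and the tail is exponentially small in $M$.

In case (iii), $G\le-(1-\theta)|n|(z-1-\ln z)$ and $|n|\ge bM$. For
$|z-1|>\delta$ this gives $G\le-bM(|z-1|+|\ln z|)$, and the tail is again
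exponentially small. The convergence of the integral also shows that
$\hat X>0$.

{\it Step 5: the stationary point.} By Steps 3 and 4,
\[
\Phi\equiv\ln I=\mp\frac{v^2}{2u}-\tfrac12\ln u+\mathrm{const}+O(M^{-1/2})
\qquad\text{in }C^4(U\times[-1,1]).
\]
For large $N$ the equation $\partial_v\Phi=0$ has a unique root
$v_*(\lambda)\in[-1,1]$, and $v_*=O(M^{-1/2})$ in $C^3$. By Step 1,
$\psi=\ln\Xi+\Phi(\lambda,v_*)+\mathrm{const}$. By stationarity,
\[
\partial_i\psi=\partial_i\ln\Xi+(\partial_i\Phi)(\lambda,v_*)
=\partial_i\ln\Xi-\tfrac12\partial_i\ln u+O(M^{-1/2})
\]
in $C^3$. This is (\ref{psi}). \qed
\end{pf}

In particular, the derivatives of $\psi-\ln\Xi$ of orders one to four are
bounded. Hence $h>0$ for large $N$, and $\Gamma$ is invertible by (\ref{dm}).
The range (i) cannot be enlarged except for the value of $\eps_0$.

\begin{prop}\label{sharp}
Let $\hat F$ count the excited units among $N$ independent two-level units,
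and let $\bar U\subset(0,\infty)$. There is $\eps_1$ such that, along any
sequence $N\to\infty$ with $\eps_1/\ln N\le1-q\le1/3$, no branches of OLM
states over $U$ keep the first two derivatives of $\psi-\ln\Xi$ bounded.
\end{prop}

\begin{pf}
Suppose that such branches exist. Then $m=N/(1+e^\lambda)+O(1)$ and
$d\lambda/dm=O(1/N)$. Choose an integer $\ell$ with $[\ell,\ell+1]$ in the
range of $m$. Put $\omega_j=\binom N{\ell+j}/\binom N\ell$ and
$\lambda_*=\ln\omega_1$. For $m=\ell+s$, $0\le s\le1$, we have
$\lambda=\lambda_*+O(1/N)$, and (\ref{olm}) reads
\[
\sum_j\omega_j\,(s-j)\,f\big(\lambda(s-j)\big)=0 .
\]
The binomial coefficients are log-concave, and the second differences of their
logarithms are $O(1/N)$ near $\ell$. Hence
$0\le1-\omega_je^{-\lambda_*j}\le Bj^2/N$ for all $j$. For $n\ge3$, both
$e^{-y}f(y)$ and $e^{-y}f'(y)$ are at most $Be^{-|y|/n}$. Replacing $\omega_j$
by $e^{\lambda_*j}$ and $\lambda$ by $\lambda_*$ therefore gives
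\[
\sum_j\varphi(s-j)=O(n^4/N),\qquad \varphi(x)=xe^{-\lambda_*x}f(\lambda_*x).
\]
The left side is periodic in $s$. Since $yf=n(e_q-f)$, its first Fourier
coefficient is $\lambda_*^{-2}n(1-z)L(z)$ with $z=1+2\pi i/\lambda_*$. By
(\ref{L}), $|L(z)|\ge|z|^{-n-1}$. Thus $|z|^{-n}=O(n^3/N)$, which is false for
$n\le\eps_1^{-1}\ln N$ when $\eps_1$ is large. \qed
\end{pf}

We can now bound the term $Q$ in case (i). For bounded finite-range
interactions there is $s>0$ with
$\|e^{s\lambda\cdot\hat F}\hat Ve^{-s\lambda\cdot\hat F}\|\le BN|d\lambda|$
\cite{br}. From (\ref{Q}),
\[
Q\le\frac{\eps}{2\bar Z_q}\sum_{x_\nu<0<x_\mu}x_\mu^{n-2}|V_{\mu\nu}|^2 .
\]
If $x_\mu\ge\frac12$, the two eigenvalues of $\lambda\cdot\hat F$ differ by
more than $n/2$. Then $\sum_\nu|V_{\mu\nu}|^2\le BN^2e^{-sn}|d\lambda|^2$,
while $x_\mu^{n-2}\le2f(y_\mu)$. If $x_\mu<\frac12$, then
$x_\mu^{n-2}\le Be^{y_\mu-n/6}$, and $\tr e^{\hat Y}\le B\sqrt M\,\bar Z_q$ by
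(\ref{I}), (\ref{gauss}) and $\gamma_n\ge1/2\pi$. Altogether
$Q\le BN^2\sqrt M\,e^{-bn}|d\lambda|^2$. This is smaller than any prescribed
power of $1/N$ if $\eps_0$ is small enough.

\section{The scalar curvature and critical regions}

From now on $k_{ij}$ and $D_{ij}$ denote the quantities (\ref{kD}) computed
from the Gibbs potential $p$. We put
\[
c=\sum_{i,j}\lambda_i\lambda_j\partial_i\partial_jp,\qquad
\kappa=(1-q)N,\qquad w=\frac1{1+\kappa c}.
\]

\begin{thm}\label{curv}
In each case of Theorem~\ref{main}, uniformly in $\lambda\in U$ and in $q$,
\begin{align}
NR^{(q)}={}&2w\sum_{j>1}\Big[k_{1j}+(1-w)\frac{D_{1j}}c+o(1)\Big]
\nonumber\\
&+2\sum_{1<i<j}\Big[k_{ij}+(1-w)\frac{D_{ij}}c+o(1)\Big].
\label{RN}
\end{align}
\end{thm}

\begin{pf}
By (\ref{psi}) and (A), the second and third derivatives of $\psi/N$ converge
uniformly to those of $p$. Multiplying a potential by $N$ divides $k_{ij}$ by
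$N$ and leaves $D_{ij}$ unchanged. Also $C=N(c+o(1))$, so
$(1+\kappa c)/(1+\eps C)\to1$ uniformly. In case (iii) this uses that $\kappa$
is bounded and $1+\eps C_G\ge1-\theta$. Now apply (\ref{R}). \qed
\end{pf}

The limits $q\to1$ and $N\to\infty$ therefore do not commute. Let
$\kappa\to\infty$, as happens at fixed $q<1$ in class (P). For $r\ge3$,
$NR^{(q)}$ tends to $2\sum_{1<i<j}(k_{ij}+D_{ij}/c)$. By Gauss' equation this
is the scalar curvature of the adiabatic hypersurface in the Gibbs metric, and
it does not depend on $q$. For $r=2$, writing $k=k_{12}$ and $D=D_{12}$,
\be
(1-q)N^2R^{(q)}\longrightarrow\frac2c\Big(k+\frac Dc\Big).
\label{fixed}
\ee
At fixed $q$ the curvature is thus $O(1/N^2)$ rather than $O(1/N)$.

We keep $r=2$ in what follows. At fixed $\kappa$, $NR^{(q)}$ tends to
\be
R_\kappa=\frac{2k}{1+\kappa c}+\frac{2\kappa D}{(1+\kappa c)^2},
\label{Rk}
\ee
and $R_0=2k$ is the usual thermodynamic curvature. Critical behavior refers,
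as usual, to these limits as $\lambda$ approaches the critical point through
the region where (A) holds.

Consider first $q<1$. Let $\tau$ be the norm of the trilinear form
$\partial^3p$ in the metric $\partial^2p$. Then $|k|\le\tau^2/2$ and
$|D|\le(1+\sqrt c\,\tau/2)^2$, so that for every model
\be
|R_\kappa|\le\frac{2(\tau^2+2/c)}{1+\kappa c}\qquad(\kappa\ge0).
\label{bound}
\ee
Suppose that $|R_0|$ diverges at its maximal rate $\tau^2$ and that $c$ stays
away from zero. By (\ref{bound}), no $\kappa>0$ gives a stronger divergence,
and the divergence is weaker if $c\to\infty$. For magnets the comparison can
be made exact.

\begin{cor}\label{crit}
Let $p$ be even in $\lambda_2$. On the line $\lambda_2=0$ put
$\eta_i=\lambda_1\partial_1\ln\partial_i^2p$. Suppose that, as
$t=1-\lambda_1/\lambda_c\downarrow0$,
\[
t\eta_1\to\alpha,\qquad t\eta_2\to\gamma,\qquad c\to c_*\in(0,\infty],
\qquad\text{with }0\le\alpha<\gamma .
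\]
Then for every $\kappa>0$,
\be
\frac{R_\kappa}{R_0}\longrightarrow\frac1{1+\kappa c_*}<1 .
\label{ratio}
\ee
If $c_*=\infty$, then
\be
R_0\sim\frac{\gamma(\gamma-\alpha)}{2ct^2},\qquad
R_\kappa\sim\frac{\gamma^2}{2\kappa c^2t^2},
\label{exps}
\ee
so the critical exponent changes from $2-\alpha$ to $2-2\alpha$. The limit
{\rm(\ref{fixed})} has the exponent $2-2\alpha$ as well.
\end{cor}

\begin{pf}
On the line the metric is diagonal. In the orthonormal frame,
$T_{111}=\eta_1/\sqrt c$, $T_{122}=\eta_2/\sqrt c$ and $T_{112}=T_{222}=0$.
Hence
\[
k=\frac{\eta_2(\eta_2-\eta_1)}{4c},\qquad D=\frac{(2+\eta_1)(2+\eta_2)}4,
\qquad\frac D{ck}\to\frac\alpha{\gamma-\alpha}.
\]
By (\ref{Rk}), $R_\kappa/R_0=w[1+(1-w)D/(ck)]$. Integrating $\eta_1$ gives
$c=t^{-\alpha+o(1)}$, so $c_*<\infty$ forces $\alpha=0$. All the statements
follow. \qed
\end{pf}

The hypotheses are the usual power laws for the specific heat and the
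susceptibility, in differentiated form. The value $\alpha=0$ covers logarithms
and cusps.

Now let $q>1$. Since $g>0$, we must have $1+\eps C>0$ wherever $h>0$. A branch
with $\psi/N\to p$ in $C^2$ therefore cannot exist where $1+\kappa c<0$. This
excludes the vicinity of any critical point with divergent specific heat. On
the other hand, the pole of (\ref{Rk}) can be approached within case (iii),
and it need not signal any transition of the model.

To see this, take two species of $N$ independent two-level units, so that
$p=\sum_{i=1}^2\ln(1+e^{-\lambda_i})$. Then $k=0$ and
\[
c=c_0(\lambda_1)+c_0(\lambda_2),\qquad
D=\prod_{i=1}^2\frac{\lambda_ic_0'(\lambda_i)}{2c_0(\lambda_i)},\qquad
c_0(x)=\frac{x^2}{4\cosh^2(x/2)}.
\]
Since $(\ln c_0)''<0$ on $(0,\infty)$, the Schottky function $c_0$ has a
single nondegenerate maximum $c_m=c_0(x_m)$. Choose $\kappa=-1/(2c_m)$. On a
ray with $\lambda_1\ne\lambda_2$ in the positive quadrant we have
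$\sup_zc(z\lambda)<2c_m$. Condition (iii) thus holds near every such point,
with some $\theta<1$.

Take $\lambda=(x_m+\zeta,x_m-\zeta)$, and write
$c_0(x_m+\zeta)=c_m(1-b\zeta^2+O(\zeta^3))$. Then $1+\kappa c\sim b\zeta^2$
and $D\sim-x_m^2b^2\zeta^2$, so
\be
R_\kappa\sim\frac{x_m^2}{c_m\,\zeta^2}\qquad(\zeta\to0).
\ee
The curvature diverges, although the Gibbs free energy is analytic and its
geometry is flat.

\hfill

In summary, the response formula and the fundamental tensor of Ref.~\cite{ppp}
extend to non-commuting operators. Under (A), the geometry of a large
interacting system is given by Eqs.~(\ref{psi}) and (\ref{RN}), over a range of
$q<1$ that is optimal in order for lattice systems and complete for classical
particles. For non-commuting operators with an active cut-off, the curvature
obtained is that of the smooth tensor $g$, which differs from the Hessian of
the divergence by the small term $Q$. In the thermodynamic limit the
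expectation of Ref.~\cite{ppp} is not borne out: $q<1$ damps the critical
singularity under the usual power laws, and $q>1$ can create singularities of
its own. Finite-size scaling inside the critical window, where (A) fails, is
not addressed here.

\end{document}
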